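\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\left\langle #1,\,#2\right\rangle}

\begin{document}

\centerline{\LARGE\bf A short proof of the joint convexity criterion}
\bigskip
\centerline{\LARGE\bf for matrix Bregman divergences}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pitrik and Virosztek proved that the matrix Bregman divergence generated by $f$ is jointly
convex exactly when $X\mapsto(\D f'[X])^{-1}$ is operator concave. We prove this by a single
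chain of equivalences. The difference of the two sides of the convexity inequality is itself
a Bregman divergence, and the Hessian of its generator is positive semidefinite exactly when
an explicit operator $K$ is a contraction. The concavity condition says that $K^*$ is a
contraction. As an application of the criterion, we give a counterexample to a conjecture of
Hansen and Zhang.

\medskip\noindent
{\bf Keywords:} Bregman divergence, joint convexity, Jensen divergence, matrix entropy.\\
{\it Mathematics subject classification (2020): 47A63, 26B25, 15A45}
\end{abstract}

\section{Introduction}

Many of the quantities used to compare vectors, probability distributions or quantum states
are errors of a linear approximation. For a differentiable function $\psi$ on an open convex
subset of a Euclidean space, this error is
\begin{equation}\label{breg}
D_\psi(x,y)=\psi(x)-\psi(y)-\inner{\nabla\psi(y)}{x-y}.
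\end{equation}
It is named after Bregman \cite{Br}, who studied it for convex $\psi$. We use the notation
(\ref{breg}) whether or not $\psi$ is convex. Petz \cite{Pe07} carried the notion over to
operators, where the leading example is the quantum relative entropy.

The joint convexity of $D_\psi$ depends on the inverse Hessian of $\psi$. Bauschke and Borwein
\cite{BB} showed that for a three times continuously differentiable $\psi$ with positive
definite Hessian, it is equivalent to the concavity of the inverse Hessian. For the trace
functions $X\mapsto\tr f(X)$, Chen and Tropp \cite{CT} used this concavity to define their
matrix entropies. Pitrik and Virosztek \cite[Thm.~1]{PV} then proved the equivalence for
trace functions, assuming only $f\in C^2$ and $f''>0$. Their proof treats the two implications
separately. It uses an integral representation, a limiting argument, a convexity theorem of
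Lieb and Ruskai, and the explicit solution of a minimization problem.

In Section \ref{main} we obtain both implications at once from the second derivative test and
the equality $\|K\|=\|K^*\|$. The relation of this argument to earlier ones is described in
Subsection \ref{compare}. Section \ref{appl} contains an application, which the proof does
not depend on.

We write $\bM_n$ for the complex $n\times n$ matrices, with the inner product
$\inner{X}{Y}=\tr X^*Y$. The self-adjoint, positive semidefinite and positive definite
matrices form the subsets $\bM_n^{sa}$, $\bM_n^+$ and $\bM_n^{++}$. Thus $\bM_n^{++}$ is an
open convex subset of the real Euclidean space $\bM_n^{sa}$. Inequalities between self-adjoint
operators, and the convexity or concavity of operator valued maps, refer to the semidefinite
order. The Fr\'echet derivative of $g$ at $A$ is $\D g[A]$.

\subsection{Definition and elementary facts}

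Let $g\in C^1((0,\infty))$. The formula of Daleckii and Krein \cite[Thm.~V.3.3]{Bh} states
that $X\mapsto g(X)$ is differentiable on $\bM_n^{++}$, and that for $A$ with spectral
decomposition $\sum_i\lambda_iP_i$,
\begin{equation}\label{dk}
\D g[A](B)=\sum_{i,j}g^{[1]}(\lambda_i,\lambda_j)\,P_iBP_j .
\end{equation}
Here $g^{[1]}(s,t)=(g(s)-g(t))/(s-t)$ for $s\neq t$, and $g^{[1]}(s,s)=g'(s)$.

Suppose that $f\in C^2((0,\infty))$ and $f''>0$, and put $\varphi_f(X)=\tr f(X)$. The trace
of (\ref{dk}) with $g=f$ gives $\nabla\varphi_f(A)=f'(A)$. So $\varphi_f$ is twice
differentiable, and its Hessian at $A$ is $\D f'[A]$. By (\ref{dk}) with $g=f'$, this operator
on $\bM_n^{sa}$ is positive definite, as the divided differences of $f'$ are positive.

\begin{defi}
The Bregman $f$-divergence is $H_f=D_{\varphi_f}$, that is,
$$
H_f(X,Y)=\tr\bigl(f(X)-f(Y)-\D f[Y](X-Y)\bigr),\qquad X,Y\in\bM_n^{++}.
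$$
\end{defi}

We need the textbook second derivative test for convexity, and include its proof.

\begin{lemma}\label{test}
Let $\psi$ be twice differentiable on an open convex set. Then $D_\psi\geq0$ everywhere if
and only if $\nabla^2\psi\geq0$ everywhere.
\end{lemma}

\begin{proof}
The function $u(t)=D_\psi(y+th,y)$ satisfies $u(0)=u'(0)=0$ and
$u''(t)=\inner{h}{\nabla^2\psi(y+th)h}$. If $D_\psi\geq0$, then $u$ has a minimum at $0$, so
$u''(0)\geq0$. If $\nabla^2\psi\geq0$, take $h=x-y$. Then $u'\geq0$ on $[0,1]$, so
$D_\psi(x,y)=u(1)\geq0$.
\end{proof}

\section{A criterion for the joint convexity}\label{main}

\begin{thm}[Pitrik and Virosztek]\label{fo}
Fix $n\geq1$, and let $f\in C^2((0,\infty))$ satisfy $f''>0$. These two statements are
equivalent:
\begin{enumerate}[(A)]
\item $X\mapsto(\D f'[X])^{-1}$ is operator concave on $\bM_n^{++}$;
\item $H_f$ is jointly convex on $\bM_n^{++}\times\bM_n^{++}$.
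\end{enumerate}
\end{thm}

\begin{proof}
Fix weights $a,b>0$ with $a+b=1$. We show that (A) and (B) are equivalent for these weights.
On $\bM_n^{++}\times\bM_n^{++}$ define
$$
J(X_1,X_2)=a\varphi_f(X_1)+b\varphi_f(X_2)-\varphi_f(aX_1+bX_2).
$$
The expression (\ref{breg}) is linear in $\psi$ and, by the chain rule, commutes with linear
substitutions. Hence
\begin{equation}\label{key}
\begin{split}
D_J\bigl((X_1,X_2),(Y_1,Y_2)\bigr)={}&aH_f(X_1,Y_1)+bH_f(X_2,Y_2)\\
&-H_f(aX_1+bX_2,\,aY_1+bY_2).
\end{split}
\end{equation}
So (B) says that $D_J\geq0$. By Lemma \ref{test}, this means that $\nabla^2J(X_1,X_2)\geq0$
for all $X_1,X_2$.

Put $T_i=\D f'[X_i]$ and $T=\D f'[aX_1+bX_2]$. The inequality $\nabla^2J(X_1,X_2)\geq0$ reads
\begin{equation}\label{hess}
\inner{aB_1+bB_2}{T(aB_1+bB_2)}\leq a\inner{B_1}{T_1B_1}+b\inner{B_2}{T_2B_2}
\end{equation}
for all $B_1,B_2\in\bM_n^{sa}$. After the invertible substitution
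$C=\bigl(\sqrt a\,T_1^{1/2}B_1,\ \sqrt b\,T_2^{1/2}B_2\bigr)$, it becomes
$\|KC\|^2\leq\|C\|^2$, where $K$ is the row operator
$$
K=T^{1/2}\begin{bmatrix}\sqrt a\,T_1^{-1/2}&\sqrt b\,T_2^{-1/2}\end{bmatrix}:\
\bM_n^{sa}\oplus\bM_n^{sa}\to\bM_n^{sa}.
$$
Since $\|K\|=\|K^*\|$ and $KK^*=T^{1/2}\bigl(aT_1^{-1}+bT_2^{-1}\bigr)T^{1/2}$, we have
$$
\|K\|\leq1\iff KK^*\leq I\iff aT_1^{-1}+bT_2^{-1}\leq T^{-1}.
$$
The last inequality, required for all $X_1,X_2$, is (A).
\end{proof}

\begin{remark}
The proof uses only that $\varphi_f$ is twice differentiable with positive definite Hessian.
It therefore gives the criterion of Bauschke and Borwein for every such function on an open
convex subset of a Euclidean space. The Hessian need not even be continuous.
\end{remark}

\subsection{An extension to singular matrices}

For completeness we also derive the version for positive semidefinite matrices, in the same way
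as \cite{PV}. Assume in addition that $f$ is continuous on $[0,\infty)$. If $X,Y\in\bM_n^+$
have spectral decompositions $\sum_j\lambda_jP_j$ and $\sum_k\mu_kQ_k$, then for $\eps>0$,
$$
H_f(X+\eps I,Y+\eps I)=\sum_{j,k}\tr(P_jQ_k)\,D_f(\lambda_j+\eps,\mu_k+\eps).
$$
Each term is nonnegative and has a limit in $[0,\infty]$ as $\eps\downarrow0$, because $f$ is
continuous and $f'$ is monotone. We define $H_f(X,Y)$ as the limit of the sum. On positive
definite pairs this agrees with the earlier definition.

\begin{thm}[{\cite[Thm.~2]{PV}}]
If the function $f$ of Theorem \ref{fo} is continuous on $[0,\infty)$, then (A) holds if and
only if $H_f:\bM_n^+\times\bM_n^+\to[0,\infty]$ is jointly convex.
\end{thm}

\begin{proof}
Under (A), the functions $(X,Y)\mapsto H_f(X+\eps I,Y+\eps I)$ are convex by Theorem \ref{fo},
and so is their pointwise limit. For the converse, restrict $H_f$ to positive definite pairs
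and apply Theorem \ref{fo}.
\end{proof}

\subsection{A comparison with earlier proofs}\label{compare}

The proof in \cite{PV} passes through the function $Q(A,B)=\inner{B}{\D f'[A](B)}$, whose
joint convexity is the inequality (\ref{hess}). To connect $Q$ with (B), it writes $H_f$ as an
integral of $Q$, and recovers $Q$ from $H_f$ by a second order limit. To connect $Q$ with (A),
it follows \cite{CT} in one direction, using the antitonicity of the inverse and the joint
convexity of $(x,S)\mapsto\inner{x}{S^{-1}x}$. In the other direction it substitutes explicit
minimizers into (\ref{hess}). Above, the first connection is the identity (\ref{key}) with
Lemma \ref{test}, and the second is $\|K\|=\|K^*\|$.

The ingredients have precedents. The function $J$ is the Jensen divergence. For $n=1$, Burbea
and Rao \cite{BR} and Lata{\l}a and Oleszkiewicz \cite{LO} related its convexity to the
concavity of $1/f''$ through a $2\times2$ Hessian, and Chafa\"\i\ \cite{Ch} collected the
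equivalent scalar conditions. For matrices, the supremum representation in \cite{CT} is a form
of the inequality $D_J\geq0$. Cheng and Hsieh \cite{CH} showed that the convexity of $J$ is
equivalent to (A), and they refer to \cite{PV} for (B). Virosztek \cite{Vi} gave a proof for
$J$ by a double integral representation.

Comparing two Bregman divergences by subtracting their generators is familiar in optimization
under the name of relative smoothness \cite{BBT,LFN}. The closest predecessor of our last step
is due to Hansen and Zhang \cite[Thm.~2.1]{HZ}, who compare the two sides of (\ref{hess}) by an
eigenvalue argument going back to Lieb \cite{Li}. Passing from a contraction to its adjoint is
a standard device, used for instance for monotone metrics \cite{Pe96}. What we contribute is
the combination of (\ref{key}) with this device, which makes every step reversible.

\section{An application - the conjecture of Hansen and Zhang}\label{appl}

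Hansen and Zhang \cite[Thm.~1.3]{HZ} proved that (A) holds for every $n$ if $f''$ is positive,
non-increasing and operator convex. They conjectured that this condition is also necessary.
The following example, which we have not found in the literature, shows that it is not. The
computation perturbs the convexity of $A\mapsto A^{-1}\otimes A^{-1}$, due to Lieb \cite{Li}
and Ando \cite{An}. Related results for rational functions on restricted domains are in
\cite{Ha}.

\begin{thm}
Let $f(x)=x^2/6-\log(1+x)$. Then (A) and (B) hold for every $n$, but $f''$ is not operator
convex on $(0,\infty)$.
\end{thm}

\begin{proof}
Put $A=I+X$, and let $L_A$ and $R_A$ be the left and right multiplications by $A$ on $\bM_n$.
Set $W=L_AR_A$ and $Z=W+3I$. Since $f'(x)=x/3-(1+x)^{-1}$, on $\bM_n^{sa}$ we have
$$
\D f'[X]=\tfrac13I+W^{-1},\qquad(\D f'[X])^{-1}=3I-9Z^{-1}.
$$
By Theorem \ref{fo}, both (A) and (B) follow if $X\mapsto Z^{-1}$ is convex.

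Differentiate along $X+tB$ at $t=0$, where $B\in\bM_n^{sa}$. With the self-adjoint operators
$U=L_BR_A$ and $V=L_AR_B$, we get $Z'=U+V$ and $Z''=2L_BR_B$. Left and right multiplications
commute, so $UW^{-1}V=VW^{-1}U=L_BR_B$. Moreover $W\geq I$, which gives
$Z^{-1}\geq\frac14W^{-1}$. Therefore
\begin{align*}
\tfrac12Z(Z^{-1})''Z&=(U+V)Z^{-1}(U+V)-L_BR_B\\
&\geq\tfrac14(U+V)W^{-1}(U+V)-L_BR_B\\
&=\tfrac14(U-V)W^{-1}(U-V)\geq0,
\end{align*}
and $Z^{-1}$ is convex.

Finally, $f''(x)=\frac13+g(x)$ with $g(x)=(1+x)^{-2}$. By \cite[Thm.~3.1]{AH}, every positive,
non-increasing, operator convex function on $(0,\infty)$ has the form
$$
\beta+\int_{[0,\infty)}\frac{1+\lambda}{x+\lambda}\,\mathrm{d}\mu(\lambda),
$$
where $\beta\geq0$ and $\mu$ is a finite positive measure. If $g$ had this form, then $xg(x)$
would be non-decreasing. But $x(1+x)^{-2}$ is strictly decreasing for $x>1$. Hence neither $g$
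nor $f''$ is operator convex.
\end{proof}

\end{document}
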